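\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{que}{Question}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Every $p$-adic integer is a $p$-adic Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Suppose that the fundamental group of a finite CW-complex maps onto
  a dense subgroup of a compact $p$-adic Lie group~$G$.  The Betti
  numbers of the resulting finite covers converge in~$\Z_p$.  Kionke
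  proved that the limits are rational integers if $G$ is virtually
  abelian, and asked when integrality holds in general.

  We show that it fails for every other~$G$, and that all $p$-adic
  integers then occur as limits.  We also obtain a transcendental
  limit from the congruence covers of a complex with nilpotent
  fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime~$p$, and let $k$ be either $\Q$ or a finite field of
characteristic different from~$p$.  Let $X$ be a finite connected
CW-complex and let $\varphi \colon \pi_1(X) \to G$ be a homomorphism
with dense image in a virtually pro-$p$ group.  Each open normal
subgroup $N$ of $G$ determines a finite cover $X_N$ of~$X$.  By a
\emph{chain} in $G$ we mean a descending sequence $(N_n)$ of open
normal subgroups with trivial intersection.
Kionke~\cite[Theorem~1.1]{Ki20} proved that the limit
\begin{equation} \label{equ:def}
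  b_j^{[p]}(X;\varphi,k) = \lim_{n \to \infty} b_j(X_{N_n};k)
\end{equation}
exists in $\Z_p$ and does not depend on the chain.  It is called the
$j$th \emph{$p$-adic Betti number} of $X$ with respect to~$\varphi$.

All the $p$-adic Betti numbers computed in~\cite{Ki20} are rational
integers.  Kionke asked under which conditions on $X$ and $\varphi$
this is so, and named the problem the \emph{$p$-adic Atiyah question}.
He established integrality when $G$ is virtually abelian, and when $X$
is a wedge of complexes with virtually abelian fundamental groups;
see~\cite[Sections~1 and~7]{Ki20}.  One of his motivations comes from
congruence towers in $p$-adic Lie groups.  There, integrality forces
the Betti numbers either to stabilise or to grow at least like $\lvert
G : N_n \rvert^{1/\dim G}$, a lower bound to set against the upper
bounds in~\cite{BLLS14}.  As far as we know, no non-integral $p$-adic
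Betti number has been recorded.

We determine exactly which compact $p$-adic Lie groups give integral
values.  Outside the virtually abelian case there is no restriction on
the values at all.

\begin{teo} \label{thm:all} Let $G$ be a compact $p$-adic Lie group
  which is not virtually abelian.  Then there is a closed $4$-manifold
  $X$ such that every $\lambda \in \Z_p$ is equal to
  $b_1^{[p]}(X;\varphi,k)$ for some homomorphism $\varphi \colon
  \pi_1(X) \to G$ with dense image.
\end{teo}

Integrality cannot be restored by prescribing the fundamental group
and the homomorphism.  For instance, the next result applies to the
inclusion of $\SL_n(\Z)$ into $\SL_n(\Z_p)$ for $n \geq 2$.

\begin{teo} \label{thm:fixed} Let $G$ be as in Theorem~\ref{thm:all},
  let $\Gamma$ be a finitely presented group and let $\varphi \colon
  \Gamma \to G$ have dense image.  As $X$ runs through the finite
  complexes with fundamental group~$\Gamma$, the numbers
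  $b_3^{[p]}(X;\varphi,k)$ include rational numbers with arbitrarily
  large denominators.
\end{teo}

Together with Kionke's theorem on virtually abelian groups, these
results give the following criterion.

\begin{cor} \label{cor:iff} Let $\varphi \colon \Gamma \to G$ map a
  finitely presented group onto a dense subgroup of a compact $p$-adic
  Lie group.  The following are equivalent.
  \begin{enumerate}
  \item[(i)] $G$ is virtually abelian.
  \item[(ii)] $b_j^{[p]}(X;\varphi,k) \in \Z$ for all $j$ and all
    finite complexes $X$ with fundamental group~$\Gamma$.
  \item[(iii)] Some $p$-adic integer is not a $p$-adic Betti number
    with respect to any homomorphism with dense image in~$G$.
  \end{enumerate}
\end{cor}

Theorem~\ref{thm:all} uses uncountably many homomorphisms, but
transcendental values also arise from ordinary congruence covers.
Write $\He$ for the group of upper unitriangular $3 \times 3$
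matrices.

\begin{teo} \label{thm:nil} There is a finite complex $X$ with
  fundamental group $\He(\Z)^3$ such that $b_3^{[p]}(X;\varphi,\Q)$ is
  transcendental, where $\varphi \colon \He(\Z)^3 \to \He(\Z_p)^3$ is
  the pro-$p$ completion.
\end{teo}

Sarnak and Adams~\cite{SA94} proved that the Betti numbers of the
congruence covers defined by a homomorphism onto $\Z^d$ are
\emph{polynomial periodic}, i.e., given by a polynomial in the level
on each residue class to a fixed modulus.  They also began the study
of the non-abelian case.  Polynomial periodicity has been quoted for
all unipotent groups (see~\cite[Section~7.1]{Di16}), but it does not
hold in that generality.

\begin{cor} \label{cor:series} If $b_j^{[p]}(X;\varphi,k)$ is
  transcendental, then for every chain the series $\sum_n
  b_j(X_{N_n};k) Y^n$ is transcendental over $\Q(Y)$.  In particular,
  the third Betti numbers of the principal congruence covers of the
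  complex in Theorem~\ref{thm:nil} are not polynomial periodic, even
  along the levels~$p^n$.
\end{cor}

\begin{rem} \label{rem:small} A non-integral value is easy to write
  down.  Let $h,t$ be the standard generators of $\He(\Z)$.  The
  kernel of $(t-1)(h-1)$ on $\Q[\He(\Z/p^n\Z)]$ has dimension
  $2p^{2n} - (p^{2n+1}+1)/(p+1)$, as we check below.  By
  Proposition~\ref{pro:real}, the limit $-1/(p+1)$ is a $p$-adic Betti
  number.
\end{rem}

\begin{rem}
  The complexes in Theorems~\ref{thm:fixed} and~\ref{thm:nil} are
  $4$-dimensional.  They can be replaced by closed manifolds: passing
  to the boundary of a regular neighbourhood in $\R^9$ changes neither
  the fundamental group nor the third Betti numbers of the covers.
\end{rem}

Our starting point is the proof by Gonz\'alez-S\'anchez,
Jaikin-Zapirain and Klopsch~\cite{GJK14} that the representation zeta
function of an infinite FAb compact $p$-adic Lie group vanishes
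at~$-2$ for $p \geq 3$.  They sum $\sum_\chi \chi(1)^2$ in~$\Z_p$,
where the partial sums $\lvert G : N \rvert$ tend to zero, and they
observe that a rational generating function has to take this $p$-adic
value.  The second observation leads to Corollary~\ref{cor:series}.
The first, which also plays a part in~\cite{Ki20}, allows us to add
auxiliary unknowns to a system of linear equations without changing
the $p$-adic limit of its nullities.  We may therefore treat averaging
idempotents and certain inverses as if they belonged to the group
ring.  From these we build, in every non-abelian $p$-adic Lie group of
positive-dimensional derived group, an operator whose ranks record the
digits of a $p$-adic parameter.  Section~2 carries this out, and
Section~3 lists what remains open.

The corresponding problem for $L^2$-Betti numbers was solved by
Austin~\cite{Au13}, who found irrational values, and by
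Grabowski~\cite{Gr14} and Pichot, Schick and \.Zuk~\cite{PSZ15}, who
realised all non-negative real numbers.  We borrow from them the
strategy of evaluating one matrix in uncountably many ways.  Their
constructions rely on groups of lamplighter type and are different
from ours.

\section{The proofs}

All limits are $p$-adic, and $K$ denotes an algebraic closure of~$k$.
Let $H$ be a closed subgroup of infinite index in a virtually pro-$p$
group~$G$.  Along any chain,
\begin{equation} \label{equ:zero}
  \lvert G : N_n \rvert \to 0 \qquad \text{and} \qquad
  \lvert G : HN_n \rvert \to 0,
\end{equation}
because these indices tend to infinity while their prime-to-$p$ parts
stay bounded.

For a matrix $A$ over the abstract group ring $\Z[G]$, let $\nu_N(A)$
be the dimension of the kernel of $A$ acting by left multiplication on
column vectors over $k[G/N]$.  We begin with two standard ways of
turning such kernels into Betti numbers; for the second
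compare~\cite[Lemma~10.5]{Lu02}.

\begin{pro} \label{pro:real}
  \textup{(i)} Let $A$ be a matrix over $\Z[F]$, where $F$ is free of
  finite rank~$f$.  There are a closed $4$-manifold $X$ and an
  epimorphism $\pi \colon \pi_1(X) \to F$ with the following property.
  If $\varphi \colon F \to G$ has dense image, then the covers defined
  by $\varphi \pi$ satisfy
  \[
  b_1(X_N;k) = 1 + (f-1) \lvert G : N \rvert + \nu_N(\varphi(A)).
  \]

  \textup{(ii)} Let $A$ be a matrix over $\Z[\Gamma]$, where $\Gamma$
  is finitely presented.  There is a finite complex $X$ with
  fundamental group $\Gamma$ such that $b_3(X_N;k) =
  \nu_N(\varphi(A))$ whenever $\varphi \colon \Gamma \to G$ has dense
  image.
\end{pro}

\begin{proof}
  In both cases $H^*(X_N;k) \cong H^*(X;V)$ for $V = k[G/N]$.

  (i) Write $A_{ij} = \sum_g A_{ij}(g) g$.  Adjoin to $F$ one
  generator $a_j$ for each column of~$A$, and impose for each row the
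  relator $\prod_j \prod_g (g a_j g^{-1})^{A_{ij}(g)}$, with the
  factors in any order.  The resulting group is finitely presented,
  hence it is the fundamental group of a closed $4$-manifold~$X$.
  Define $\pi$ by killing the~$a_j$.  Since the $a_j$ act trivially
  on~$V$, a $1$-cocycle $c$ amounts to arbitrary values on a basis of
  $F$ and values $c(a_j)$ subject to $\sum_j \varphi(A_{ij}) c(a_j) =
  0$ for all~$i$.  The coboundaries form a space of dimension $\lvert
  G : N \rvert - 1$.

  (ii) Wedge a presentation complex of $\Gamma$ with one $3$-sphere
  for each column of~$A$.  Attach one $4$-cell for each row, along the
  $\Z[\Gamma]$-linear combination of the spheres given by that row.
  In the cellular cochain complex with coefficients in~$V$, the
  differential into degree $3$ is zero and the next one is
  $\varphi(A)$.
\end{proof}

Let $G$ be an infinite compact $p$-adic Lie group.  Then $G$ is
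topologically finitely generated, so part~(i), \eqref{equ:def} and
\eqref{equ:zero} show that
\[
\nu_G(A) = \lim_{n \to \infty} \nu_{N_n}(A)
\]
exists for every matrix $A$ over $\Z[G]$ and is independent of the
chain.  It is additive on block diagonal matrices.  Let $U$ be an open
subgroup of $G$ and let $A$ be a matrix over $\Z[U]$.  Using a chain
in $G$ which lies inside~$U$, we see that
\begin{equation} \label{equ:index}
  \nu_G(A) = \lvert G : U \rvert \, \nu_U(A).
\end{equation}

Now let $U$ be a pro-$p$ group, and put $V_N = K[U/N]$.  For a closed
subgroup $H$ let $e_H$ be the idempotent operator on $V_N$ which
averages over the image of~$H$.  We write $e(g_1,\ldots,g_s)$ for
$e_H$ when $H$ is topologically generated by $g_1,\ldots,g_s$.  If
$\xi \in K$ satisfies $\xi^{p^n} \neq 1$ for all $n \geq 0$, then $1 -
\xi g$ is invertible on $V_N$ for every $g \in U$.  The next
proposition combines \eqref{equ:zero} with the familiar device of
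linearising a rational expression by means of additional unknowns.

\begin{pro} \label{pro:lin} Let $F$ be a free group and $x$ an
  indeterminate.  Let $T$ be a formal expression built by sums and
  products from elements of $\Z[x][F]$ and from symbols $(1-xg)^{-1}$
  and $e(g_1,\ldots,g_s)$, where $g,g_i \in F$.  Then there is a
  matrix $A$ over $\Z[x][F]$ with the following property.

  Map $F$ to an infinite finitely generated pro-$p$ group~$U$, and $x$
  to an element $\xi \in K$ as above.  Suppose that every symbol
  $e(g_1,\ldots,g_s)$ in $T$ becomes the idempotent of a subgroup of
  infinite index.  Then, as $N$ runs through any chain in~$U$,
  \[
  \dim_K \ker (A \mid V_N) + \rk (T \mid V_N) \to 0.
  \]
\end{pro}

\begin{proof}
  We attach to each expression $T$ a finite system of homogeneous
  linear equations over $\Z[x][F]$, in unknowns $v,w,u_1,u_2,\ldots
  \in V_N$, such that
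  \begin{itemize}
  \item every $v$ extends to a solution, and every solution has $w =
    Tv$;
  \item the solutions with $v = 0$ form a space of dimension $c_N$,
    where $c_N \to 0$.
  \end{itemize}
  For $T \in \Z[x][F]$ we take $w = Tv$, and for $T = (1-xg)^{-1}$ we
  take $(1-xg)w = v$.  In both cases $c_N = 0$.  For $T =
  e(g_1,\ldots,g_s) = e_H$ we take
  \[
  (g_i - 1) w = 0 \quad (1 \leq i \leq s), \qquad
  v - w = \sum_{i=1}^s (g_i - 1) u_i.
  \]
  This has the first property because $V_N = V_N^H \oplus \sum_i
  (g_i-1) V_N$.  Moreover $c_N = (s-1) \lvert U : N \rvert + \lvert U
  : HN \rvert$, which tends to $0$ by~\eqref{equ:zero}.

  For a product $T_1T_2$, use the output of the system for $T_2$ as
  the input of the system for~$T_1$.  For a sum, give both systems the
  input $v$ and require $w$ to be the sum of their outputs.  In either
  case the dimensions $c_N$ add.

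  Finally, adjoin the equation $w = 0$ and let $A$ be the matrix of
  the resulting system.  Its kernel has dimension $\lvert U : N \rvert
  - \rk(T \mid V_N) + c_N$, and the claim follows
  from~\eqref{equ:zero}.
\end{proof}

From now until the end of the proof of Theorem~\ref{thm:fixed}, let
$G$ be a compact $p$-adic Lie group of dimension $d$ which is not
virtually abelian.  Its Lie algebra $\g$ is thus non-abelian.  We use
the following facts from~\cite[Chapters~4 and~9]{DDMS99}.  Some open
subgroup of $G$ can be identified with a Lie lattice $L^* \subseteq
\g$ in such a way that the group law is given by the Hausdorff series
and $g^\lambda = \lambda g$ for $\lambda \in \Z_p$.  A submodule $L
\subseteq L^*$ with $[L,L] \subseteq p^a L$, where $a \geq 2$, is a
uniform subgroup, topologically generated by any basis of~$L$.  If $L$
has rank~$d$, this subgroup is open and we call it~$U$.  The subgroups
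$U_n = p^n L$ then form a chain in~$U$, and their cosets are the
additive cosets.

For $g \in p^i L$ and $g' \in p^j L$ we have
\begin{align}
  gg' & \equiv g + g' \pmod{p^{i+j+a-1} L}, \label{equ:prod} \\
  gg'g^{-1}g'^{-1} & \equiv [g,g'] \pmod{p^{i+j+a+1} L}.
  \label{equ:comm}
\end{align}
Indeed, \eqref{equ:prod} holds because the part of degree $s$ of the
Hausdorff series is a combination of Lie monomials with coefficients
in $p^{1-s}\Z_p$; see~\cite[Chapter~II, \S 8]{Bo72}.  For
\eqref{equ:comm}, let $c$ be the group commutator.  Then $cg' =
\exp(\ad g) g' \equiv g' + [g,g']$ modulo $p^{i+j+a+1}L$, and
\eqref{equ:prod} gives $cg' \equiv c + g'$ modulo $p^{s+1} L$ whenever
$c \in p^s L$.  These two congruences imply $c \in p^{i+j+a}L$, and
then \eqref{equ:comm}.

We need a lattice adapted to one non-zero bracket.  The case
distinction and the rescaling below go back to Milnor's work on real
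Lie algebras~\cite{Mi76}.

\begin{pro} \label{pro:lattice} There are an integer $a \geq 2$ and a
  lattice $L \subseteq L^*$ with $[L,L] \subseteq p^a L$ which has a
  basis $y_1,\ldots,y_{d-1},z$ of one of the following types.
  \begin{enumerate}
  \item[(A)] We have $d \geq 3$, and $t = y_{d-1}$ satisfies $[y_i,t]
    \equiv p^a z \pmod{p^{a+1}L}$ for $1 \leq i \leq d-2$.
  \item[(B)] Every subspace of $\g$ is a subalgebra, and $t = z$
    satisfies $[y_1,t] \equiv p^a z \pmod{p^{a+1}L}$.
  \end{enumerate}
  These conditions persist if the basis vectors are changed
  modulo~$pL$.
\end{pro}

\begin{proof}
  Suppose first that there are $u,v \in \g$ such that $u$, $v$ and
  $[u,v]$ are linearly independent.  Complete them to a basis of $\g$
  by $w_2,\ldots,w_{d-2}$.  For a large integer~$c$, let $L$ be
  spanned by
  \[
  y_1 = p^c u, \quad t = p^c v, \quad z = p^{2c-2} [u,v], \quad
  w_i' = p^{2c-2} w_i \quad (2 \leq i \leq d-2).
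  \]
  Then $[y_1,t] = p^2 z$.  The bracket of any other pair of these
  vectors lies in $p^{3c}$ times a lattice independent of~$c$, whereas
  $L$ contains $p^{2c}$ times such a lattice.  For large $c$ all these
  other brackets therefore lie in $p^3 L$, and $L \subseteq L^*$.  We
  obtain type~(A) with $a = 2$ and $y_i = y_1 + w_i'$ for $2 \leq i
  \leq d-2$.

  Otherwise $[u,v] \in \Q_p u + \Q_p v$ for all $u,v$, so that every
  subspace is a subalgebra.  Put $L = p^2 L^*$, and let $a \geq 2$ be
  maximal with $[L,L] \subseteq p^a L$.  Choose $u,v \in L$ with
  $[u,v] \notin p^{a+1} L$.  They are linearly independent
  modulo~$pL$, so they span a direct summand $P$ of~$L$, and $z =
  p^{-a}[u,v]$ lies in $P \smallsetminus pP$.  If $y_1,z$ is a basis
  of~$P$, then $[y_1,z]$ is a unit multiple of $[u,v] = p^a z$.  We
  rescale $y_1$ and extend to a basis of~$L$ to obtain type~(B).

  The last assertion holds because $[pL,L] \subseteq p^{a+1}L$.
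\end{proof}

Fix $L$, $a$ and the type.  Given a basis of this type, define
\begin{align*}
  \text{(A)} \quad & e = e(y_1), & \Pi & = e(y_1) e(t) \, e(y_2) e(t)
  \cdots e(y_{d-2}) e(t), & \delta & = d-1, \\
  \text{(B)} \quad & e = e(y_1,\ldots,y_{d-1}), & \Pi & = e, &
  \delta & = 1.
\end{align*}
In both cases $\Pi = e\Pi$, and $e = e_H$ for a subgroup $H$ which is
a direct summand of $L$ of corank~$\delta$.  In type~(B) this is
because $L_0 = \sum_i \Z_p y_i$ satisfies $[L_0,L_0] \subseteq p^a L
\cap \Q_p L_0 = p^a L_0$.  All the subgroups involved have infinite
index in~$U$.

Fix a prime $r > p$ different from the characteristic of~$k$.  For a
primitive $r$th root of unity $\xi \in K$ and for $\beta \in \Z_p$,
our basic operator is
\[
T_\beta = e \, (t^{-\beta} - 1) (1 - \xi t)^{-1} \, \Pi.
\]
Let $[\beta]_n$ be the least non-negative residue of $\beta$
modulo~$p^n$, with $[\beta]_n = 0$ for $n \leq 0$.  We call $n \geq 1$
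\emph{silent} for $\beta$ if $r$ divides $[\beta]_{n-a}$ and if, in
type~(B), also $[\beta]_n = [\beta]_{n-a}$.  Write $V_n = K[U/U_n]$.

\begin{pro} \label{pro:level} For $n > a$ we have
  \[
  \rk(T_\beta \mid V_n) - \rk(T_\beta \mid V_{n-1}) =
  \begin{cases}
    0 & \text{if $n$ is silent for $\beta$,} \\
    (p^a - p^{a-1}) \, p^{\delta(n-a)} & \text{otherwise.}
  \end{cases}
  \]
\end{pro}

\begin{proof}
  Put $m = p^{n-a}$.  By \eqref{equ:comm} the group $U_{n-a}/U_n$ is
  central in $U/U_n$, and by \eqref{equ:prod} the map $u \mapsto u^m$
  induces an isomorphism from the additive group $L/p^a L$ onto it.
  Consequently
  \[
  V_n \cong V_{n-1} \oplus \bigoplus_\psi V_\psi,
  \]
  where $\psi$ runs through the characters $L/p^aL \to K^\times$ of
  order~$p^a$, and $V_\psi$ is the ideal on which $u^m$ acts as
  $\psi(u)$ for all $u \in L$.

  If a closed subgroup $S$ contains~$y_i$, then $e_S = e_S y_i^m =
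  \psi(y_i) e_S$ on~$V_\psi$.  Hence $\Pi$ and $T_\beta$ vanish on
  $V_\psi$ unless $\psi(y_1) = \cdots = \psi(y_{d-1}) = 1$.  This
  leaves $p^a - p^{a-1}$ characters, and for each of them $\psi(z)$
  has order~$p^a$.  Fix one of them.  For the rest of the proof all
  operators act on~$V_\psi$.

  Suppose that $g,g' \in L$ satisfy $[g,g'] \equiv \pm p^a z$ modulo
  $p^{a+1}L$, and let $S$ be a closed subgroup containing~$g$.  We
  claim that
  \begin{equation} \label{equ:wander}
    e_S \, g'^{\,j} e_S = 0 \qquad \text{for all } j \in \Z_p
    \smallsetminus m\Z_p.
  \end{equation}
  Write $j = p^i j'$ with $i < n-a$ and $j' \in \Z_p^\times$, and put
  $w = g^{p^{n-a-1-i}} \in S$.  By \eqref{equ:comm} the commutator $c
  = w g'^{\,j} w^{-1} g'^{-j}$ is congruent to $\pm j' p^{n-1} z$
  modulo $p^n L$.  It therefore acts as the scalar $\psi(z)^{\pm j'
    p^{a-1}} \neq 1$.  The claim follows from
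  \[
  e_S \, g'^{\,j} e_S = e_S \, w g'^{\,j} w^{-1} e_S
  = e_S \, c g'^{\,j} e_S.
  \]

  Next we show that $\Pi$ has rank~$m^\delta$.  The space $V_\psi$ has
  a basis indexed by $U/U_{n-a}$, which $H$ permutes up to scalars.
  The stabiliser in $H$ of each basis line is $H \cap U_{n-a} = mH$,
  and it acts trivially.  Thus $e$ has rank $\lvert U : HU_{n-a}
  \rvert = m^\delta$, which settles type~(B).  In type~(A) we have
  $y_i^m = t^m = 1$, so $e(y_i)$ and $e(t)$ are the averages of the
  first $m$ powers of $y_i$ and~$t$.  Now \eqref{equ:wander} gives
  \[
  e(y_i) e(t) e(y_i) = m^{-1} e(y_i), \qquad
  e(t) e(y_i) e(t) = m^{-1} e(t) \qquad (1 \leq i \leq d-2).
  \]
  So each of $e(y_i)$ and $e(t)$ maps the image of the other
  bijectively onto its own image.  It follows that $\Pi$ has the same
  image as~$e$.

  Finally, $t^m$ acts as the scalar $\eta = \psi(t)$, which is $1$ in
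  type~(A) and has order $p^a$ in type~(B).  As $\xi^m$ has order~$r$,
  we have $\xi^m \eta \neq 1$ and
  \[
  (1 - \xi t)^{-1} = (1 - \xi^m \eta)^{-1} \sum_{j=0}^{m-1} \xi^j t^j.
  \]
  Write $\beta = b + m\gamma$ with $b = [\beta]_{n-a}$.  Apply
  \eqref{equ:wander} with $g = y_1$, $g' = t$ and $S = H$, and recall
  that $\Pi = e\Pi$.  For $0 \leq j < m$ we find that $e t^{j-\beta}
  \Pi$ vanishes unless $j = b$, and that $e t^j \Pi$ vanishes unless
  $j = 0$.  Therefore
  \[
  T_\beta = \frac{\xi^b \eta^{-\gamma} - 1}{1 - \xi^m \eta} \, \Pi.
  \]
  Since $\xi$ and $\eta$ have coprime orders, the scalar is zero if
  and only if $r \mid b$ and $\eta^\gamma = 1$.  This says precisely
  that $n$ is silent for~$\beta$.  Summing over $\psi$ completes the
  proof.
\end{proof}

\begin{pro} \label{pro:digits} There are a rational number $C > 0$ and
  a matrix $B$ over the integral group ring of the free group on $d+1$
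  letters with the following property.  Let $M$ be an integer with
  $p^{M-a} > r$, let $\eps_1, \eps_2, \ldots \in \{0,1\}$, and put
  $\beta = r \sum_{i \geq 1} \eps_i p^{Mi}$.  Then, for every basis of
  $L$ of the chosen type,
  \[
  \nu_G \bigl( B(y_1,\ldots,y_{d-1},z,t^{-\beta}) \bigr)
  = - C \sum_{i \geq 1} \eps_i p^{\delta M i}.
  \]
\end{pro}

\begin{proof}
  Let $\Omega$ be the set of integers $j \geq 1$ which are not silent
  for~$r$.  It contains $a+1$, because $0 < [r]_1 < p < r$.  It
  contains no $j$ with $p^{j-a} > r$, so $\Omega \subseteq
  \{1,\ldots,M\}$.  Put
  \[
  \theta = (p^a - p^{a-1}) \sum_{j \in \Omega} p^{\delta(j-a)}.
  \]
  This is a positive rational number which does not depend on~$M$.

  The operator $T_\beta$ vanishes on $V_M$, since $t^\beta \in U_M$.
  Let $n = Mi + j$ with $i \geq 1$ and $1 \leq j \leq M$, and put
  $\beta' = r \sum_{i' < i} \eps_{i'} p^{Mi'}$.  The non-zero base-$p$
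  digits of the numbers $r p^{Mi'}$ occupy disjoint sets of positions,
  and $\beta' < p^{Mi-a}$.  Hence
  \[
  [\beta]_{n} = \beta' + \eps_i p^{Mi} [r]_{j}, \qquad
  [\beta]_{n-a} = \beta' + \eps_i p^{Mi} [r]_{j-a}.
  \]
  As $r$ divides $\beta'$, the level $n$ fails to be silent for
  $\beta$ if and only if $\eps_i = 1$ and $j \in \Omega$.
  Proposition~\ref{pro:level} now yields
  \[
  \lim_{n \to \infty} \rk(T_\beta \mid V_n)
  = \theta \sum_{i \geq 1} \eps_i p^{\delta Mi},
  \]
  whichever primitive $r$th root of unity $\xi$ is used.

  Regard $T_\beta$ as a formal expression, with $x$ in place of $\xi$
  and with a separate letter in place of $t^{-\beta}$.  Let $A$ be the
  matrix provided by Proposition~\ref{pro:lin}.  Define $B$ by
  substituting for $x$ in $A$ the companion matrix of $1 + x + \cdots
  + x^{r-1}$.  Over $K$ this integer matrix is diagonalisable, with
  the $r-1$ primitive $r$th roots of unity as its eigenvalues.  Thus
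  the nullity of $B$ on $k[U/U_n]$ is the sum of the nullities of the
  $r-1$ corresponding specialisations of $A$ on~$V_n$.  By
  Proposition~\ref{pro:lin} and \eqref{equ:index}, the claim holds
  with $C = (r-1) \lvert G : U \rvert \theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
  Fix $M$ as in Proposition~\ref{pro:digits} and put $q = p^{\delta
    M}$.  Every element of $q\Z_p$ has the form $\sum_{i \geq 1} c_i
  q^i$ with $0 \leq c_i \leq q-1$.  It is therefore a sum of $q-1$
  numbers of the form $\sum_{i \geq 1} \eps_i q^i$ with $\eps_i \in
  \{0,1\}$.  Take the block diagonal sum of $q-1$ copies of~$B$,
  written in disjoint alphabets.  By Proposition~\ref{pro:digits},
  suitable substitutions give it any prescribed value of $\nu_G$ in
  $Cq\Z_p$.  This set is an ideal $p^w \Z_p$ of~$\Z_p$.

  Suppose that $G$ is topologically generated by $s$ elements, and
  consider the column with entries $g_1 - 1, \ldots, g_s - 1$ in new
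  letters~$g_i$.  Its value of $\nu_G$ is $1$ if the letters are sent
  to topological generators of~$G$.  By \eqref{equ:zero} it is $0$ if
  they are all sent to the identity.  Add $p^w$ such blocks, again in
  disjoint alphabets.  Finally add $s$ letters which do not occur in
  the matrix and are always sent to topological generators.

  We obtain a single matrix $A$ over the group ring of a free group
  $F$ of finite rank such that $\nu_G(\varphi(A))$ takes every value
  in $\Z_p$, as $\varphi \colon F \to G$ runs through the
  homomorphisms with dense image.  For the manifold $X$ from
  Proposition~\ref{pro:real}(i), we conclude from \eqref{equ:zero}
  that
  \[
  b_1^{[p]}(X;\varphi\pi,k) = 1 + \nu_G(\varphi(A)). \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
  The cosets of $pL$ are open in~$G$.  By
  Proposition~\ref{pro:lattice} we may therefore choose the basis of
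  $L$ inside $\varphi(\Gamma)$.  Let $t_0$ be the basis vector which
  plays the role of~$t$.  Given a large~$M$, replace it by $t =
  t_0^{1-p^M}$, which is congruent to $t_0$ modulo~$pL$, and take
  $\eps_i = 1$ for all~$i$.  Then $\beta = rp^M/(1-p^M)$, so that
  $t^{-\beta} = t_0^{-rp^M} \in \varphi(\Gamma)$.

  The matrix in Proposition~\ref{pro:digits} now lifts to
  $\Z[\Gamma]$.  Proposition~\ref{pro:real}(ii) provides a complex $X$
  with fundamental group $\Gamma$ and
  \[
  b_3^{[p]}(X;\varphi,k) = -C \sum_{i \geq 1} p^{\delta Mi}
  = C + \frac{C}{p^{\delta M} - 1}.
  \]
  Since $C > 0$ does not depend on~$M$, the denominators of these
  numbers are unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
  If $G$ is virtually abelian, then all $p$-adic Betti numbers arising
  from $G$ are integers by~\cite{Ki20}, so (ii) and (iii) hold.
  Otherwise (ii) fails by Theorem~\ref{thm:fixed}, and (iii) fails by
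  Theorem~\ref{thm:all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
  Here $k = \Q$.  Let $h,t$ be the standard generators of $\He(\Z)$.
  In a continuous irreducible representation of $\He(\Z_p)$ over~$K$,
  the commutator $hth^{-1}t^{-1}$ acts as a root of unity~$\zeta$,
  whose order $m$ is a power of~$p$.  The elements $h^m$ and $t^m$ act
  as scalars.  If $e(h)$ and $e(t)$ are both non-zero, these scalars
  are~$1$.  The translates $v_i = t^i v_0$ of a non-zero $h$-fixed
  vector then form a basis indexed by $\Z/m\Z$, with $h v_i = \zeta^i
  v_i$.

  For each $\zeta$ there is thus exactly one such
  representation~$W_\zeta$.  It factors through $\He(\Z/p^n\Z)$ if and
  only if $m \leq p^n$, and in that case it occurs $m$ times in the
  regular representation.  On $W_\zeta$ the operator $e(h)$ has rank
  one, and
  \begin{align*}
    \mu & := e(h) e(t) e(h) = m^{-1} e(h), \\
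    \rho & := e(h) (1 - pt)^{-1} e(h) = (1 - p^m)^{-1} e(h).
  \end{align*}
  On every other irreducible representation $\mu$ vanishes.  Let
  $\omega(m)$ be $m$ times the number of primitive $m$th roots of
  unity.  Then
  \begin{equation} \label{equ:omega}
    \sum_{j=0}^n \omega(p^j) = \frac{p^{2n+1}+1}{p+1} \to
    \frac{1}{p+1}.
  \end{equation}

  Let $G = \He(\Z_p)^3$, and let $\mu_i, \rho_i$ be the operators
  belonging to the $i$th factor.  Put
  \[
  D_i = (\mu_i - 1) \rho_{i+1} - \mu_i \quad (i = 1,2), \qquad
  T = (D_1^2 + D_2^2) \, \mu_1 \mu_2 \mu_3.
  \]
  The operator $T$ vanishes on all irreducible representations of $G$
  that are not of the form $W_{\zeta_1} \otimes W_{\zeta_2} \otimes
  W_{\zeta_3}$.  On such a tensor product, where $\zeta_i$ has
  order~$m_i$, the image of $\mu_1\mu_2\mu_3$ is a line.  On this line
  $D_i$ acts as the rational number
  \[
  \frac{p^{m_{i+1}} - m_i}{m_i (1 - p^{m_{i+1}})}.
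  \]
  So $T$ has rank $0$ if $m_1 = p^{m_2}$ and $m_2 = p^{m_3}$, and rank
  $1$ otherwise.  By \eqref{equ:omega}, the ranks of $T$ on the
  regular representations of the groups $\He(\Z/p^n\Z)^3$ converge to
  $(p+1)^{-3} - \Lambda$, where
  \[
  \Lambda = \sum_{j \geq 0} \omega(p^j) \, \omega(p^{p^j}) \,
  \omega(q_j), \qquad q_j = p^{p^{p^j}}.
  \]
  Proposition~\ref{pro:lin}, with $\xi = p$, and
  Proposition~\ref{pro:real}(ii) give a complex $X$ with fundamental
  group $\He(\Z)^3$ and $b_3^{[p]}(X;\varphi,\Q) = \Lambda -
  (p+1)^{-3}$.

  Liouville's argument shows that $\Lambda$ is transcendental.  The
  partial sums $s_j$ are distinct positive integers with $s_j \leq
  q_j^7$ and $s_j \equiv \Lambda$ modulo $q_{j+1}$.  Suppose that
  $P(\Lambda) = 0$ for some $P \in \Z[Y]$.  Then $q_{j+1}$ divides the
  integer $P(s_j)$, whose absolute value is at most a constant times
  $q_j^{7 \deg P}$.  The ratio $\log q_{j+1} / \log q_j$ grows without
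  bound, so $P(s_j) = 0$ for all large~$j$.  Hence $P = 0$.
\end{proof}

We can now verify Remark~\ref{rem:small}.  On $V = \Q[\He(\Z/p^n\Z)]$
the kernel of $(t-1)(h-1)$ has dimension
\[
\dim V^h + \dim \bigl( V^t \cap \ker e(h) \bigr)
= 2p^{2n} - \rk \bigl( e(h)e(t) \bigr),
\]
and the last rank is the sum in~\eqref{equ:omega}.

\begin{proof}[Proof of Corollary~\ref{cor:series}]
  Put $b_n = b_j(X_{N_n};k)$ and $f(Y) = (1-Y) \sum_n b_n Y^n$.  By
  \eqref{equ:def} the coefficients of $f$ tend to zero, and $f(1) =
  b_j^{[p]}(X;\varphi,k)$.  Evaluation at $Y = 1$ is a ring
  homomorphism on the power series whose coefficients tend to zero.
  If $f$ were algebraic, there would be a polynomial $P \in \Q[Y,Z]$,
  not divisible by $Y-1$, with $P(Y,f) = 0$.  Then $f(1)$ would be a
  root of the non-zero polynomial $P(1,Z)$, a contradiction.

  The residues of $p^n$ to any fixed modulus are eventually periodic.
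  A polynomial periodic function of the level therefore has a rational
  generating function along the levels~$p^n$, and the second assertion
  follows.
\end{proof}

\section{Open questions}

Kionke's invariants are defined for all virtually pro-$p$ completions,
whereas our results concern $p$-adic Lie groups.  The proof of
Proposition~\ref{pro:level} depends on the central sections
$U_{n-a}/U_n$ having bounded rank, and we have no substitute for this
in a free pro-$p$ group.

\begin{que}
  Let $G$ be a finitely generated pro-$p$ group such that all $p$-adic
  Betti numbers arising from $G$ are integers.  Must $G$ be virtually
  abelian?
\end{que}

For a fixed pair $(\Gamma,\varphi)$ there are only countably many
$p$-adic Betti numbers.  Theorem~\ref{thm:fixed} produces rational
ones, and Theorem~\ref{thm:nil} shows that they need not all be
rational.

\begin{que}
  For which pairs $(\Gamma,\varphi)$ are all $p$-adic Betti numbers
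  rational?  Is this the case for $\He(\Z)$ with its pro-$p$
  completion?
\end{que}

Corollary~\ref{cor:iff} shows that the integrality hypothesis in
Kionke's growth theorem is not automatic.  Our examples do not
contradict the conclusion of that theorem.  The auxiliary unknowns in
Proposition~\ref{pro:lin} are invisible in the $p$-adic limit, but
they make the Betti numbers themselves large.

\begin{que}
  Let $(N_n)$ be the chain of principal congruence subgroups in a
  compact $p$-adic Lie group~$G$, and suppose that $b_j(X_{N_n};\Q)$
  is unbounded.  Is it always bounded below, for large~$n$, by a
  positive multiple of $\lvert G : N_n \rvert^{1/\dim G}$?
\end{que}

\begin{thebibliography}{99}

\bibitem{Au13} T.~Austin, \emph{Rational group ring elements with
    kernels having irrational dimension}, Proc. Lond. Math. Soc. (3)
  \textbf{107} (2013), 1424--1448.

\bibitem{BLLS14} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer,
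  \emph{On the growth of Betti numbers in $p$-adic analytic towers},
  Groups Geom. Dyn. \textbf{8} (2014), 311--329.

\bibitem{Bo72} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
    Chapitres 2 et 3}, Hermann, Paris, 1972.

\bibitem{Di16} V.~Dimitrov, \emph{Convergence to the Mahler measure
    and the distribution of periodic points for algebraic Noetherian
    $\Z^d$-actions}, preprint, arXiv:1611.04664.

\bibitem{DDMS99} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and
  D.~Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge
  University Press, Cambridge, 1999.

\bibitem{GJK14} J.~Gonz\'alez-S\'anchez, A.~Jaikin-Zapirain and
  B.~Klopsch, \emph{The representation zeta function of a FAb compact
    $p$-adic Lie group vanishes at $-2$}, Bull. Lond. Math. Soc.
  \textbf{46} (2014), 239--244.

\bibitem{Gr14} \L.~Grabowski, \emph{On Turing dynamical systems and
    the Atiyah problem}, Invent. Math. \textbf{198} (2014), 27--69.

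\bibitem{Ki20} S.~Kionke, \emph{On $p$-adic limits of topological
    invariants}, J. Lond. Math. Soc. (2) \textbf{102} (2020),
  498--534; arXiv:1811.00356.

\bibitem{Lu02} W.~L\"uck, \emph{$L^2$-invariants: theory and
    applications to geometry and $K$-theory}, Springer, Berlin, 2002.

\bibitem{Mi76} J.~Milnor, \emph{Curvatures of left invariant metrics
    on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{PSZ15} M.~Pichot, T.~Schick and A.~\.Zuk, \emph{Closed
    manifolds with transcendental $L^2$-Betti numbers}, J. Lond. Math.
  Soc. (2) \textbf{92} (2015), 371--392.

\bibitem{SA94} P.~Sarnak and S.~Adams, \emph{Betti numbers of
    congruence groups}, with an appendix by Z.~Rudnick, Israel J.
  Math. \textbf{88} (1994), 31--72.

\end{thebibliography}

\end{document}
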